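# Joint replenishment by pigeonhole: a short proof of Segev's approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segev proved that the continuous-time joint replenishment problem can be approximated within a factor $1+\varepsilon$ in time $2^{\tilde O(1/\varepsilon)}n^{O(1)}$. We give a short, self-contained proof. After a change of units, the algorithm tries every small set of fractions with bounded numerators and a bounded common denominator. Dirichlet's pigeonhole argument shows that one of these sets is near-optimal. The same two lemmas also give the improved exponent $\tilde O(1/\sqrt\varepsilon)$ and an approximation scheme for the fixed-base problem, which Segev left open.

## 1. The problem and the results

Write $\mathbb N=\{1,2,\dots\}$. For a nonempty finite set or list $S$ of positive reals, let
$$M(S)=\bigcup_{s\in S}s\mathbb N,\qquad d(S)=\lim_{X\to\infty}\frac{|M(S)\cap[0,X]|}{X}.$$
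The common multiples of a subset $I\subseteq S$, if there are any, form a progression $\operatorname{lcm}(I)\,\mathbb N$. So by inclusion–exclusion the limit exists, and
$$d(S)=\sum_{\emptyset\ne I\subseteq S}\frac{(-1)^{|I|+1}}{\operatorname{lcm}(I)},\tag{1}$$
where subsets with no common multiple contribute zero.

An instance of the *joint replenishment problem* has a joint ordering cost $K_0>0$ and $n$ commodities with parameters $K_i\ge0$ and $H_i>0$. (If $K_0=0$, the commodities can be optimized separately.) A *policy* is a vector $T=(T_1,\dots,T_n)$ of positive ordering intervals. Its cost is
$$F(T)=K_0\,d(T)+\sum_{i=1}^nC_i(T_i),\qquad C_i(t)=\frac{K_i}{t}+H_it.$$
The *variable-base* problem is to minimize $F$ over all policies. In the *fixed-base* problem, every $T_i$ must lie in $\Delta\mathbb N$ for a given $\Delta>0$.

### Previous results

Both problems are strongly NP-hard [1, 10]. For the variable-base problem, the power-of-two policies of Roundy [5] and Jackson, Maxwell and Muckstadt [4] achieve the ratio $1/(\sqrt2\ln2)\approx1.02$. Segev [6] gave the first approximation scheme, with running time $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$. He then simplified it and improved the time to $2^{\tilde O(1/\varepsilon)}n^{O(1)}$. This is Theorem 1.3 ("Main result 1") of [7]. To my knowledge it is the best previous bound, and its proof is the simplest previous one.

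For the fixed-base problem, Theorem 1.4 of [7] gives the ratio $1/(\sqrt2\ln2)+\varepsilon$, improving the ratio $1.043$ of Teo and Bertsimas [9]. Section 7 of [7] raises the question of an approximation scheme.

The results of [7] on evenly spaced policies and resource constraints, and those of [8] on non-periodic policies, concern other questions and are not treated here.

### What is new

Throughout, we may assume $0<\varepsilon\le\frac12$. The main contribution is a simpler proof of Segev's theorem, in the following form.

**Theorem 1.** *A deterministic algorithm approximates the variable-base problem within a factor $1+\varepsilon$ using $2^{O(\varepsilon^{-1}\log^3(1/\varepsilon))}\cdot n=2^{\tilde O(1/\varepsilon)}\cdot n$ operations.*

The operations are arithmetic, comparison, floor and square root. For rational input of bit length $L$, the same bound holds for bit operations with $L^{O(1)}$ in place of $n$.

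The proof in [7] first estimates the optimum with a power-of-two policy and separates two cost regimes. It then guesses the shortest interval, the active segments, a spanning forest of an "alignment graph", and the labels of its edges. The analysis applies Bonferroni's inequality across the components of this graph and treats three regimes for each commodity.

Our proof, in Section 2, needs none of this. It has three steps:

1. Only $k=\tilde O(1/\sqrt\varepsilon)$ intervals are needed to generate all ordering times.
2. A small perturbation of these intervals costs little if it preserves all ratios of small integers.
3. The pigeonhole principle gives such a perturbation with common denominator $2^{\tilde O(k)}$.

Exhaustive search then takes $2^{\tilde O(k^2)}=2^{\tilde O(1/\varepsilon)}$ trials.

The exponent in Theorem 1 has one more logarithmic factor than the one hidden in the $\tilde O$ of [7]. Section 3, which is not needed for Theorem 1, improves on both and also covers the fixed-base problem. To my knowledge both parts of its result are new.

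**Theorem 2.** *The variable-base and the fixed-base problem can each be approximated deterministically within a factor $1+\varepsilon$ in time $2^{O(\varepsilon^{-1/2}\log^2(1/\varepsilon))}L^{O(1)}$.*

### Credit for ideas

Keeping a few representative intervals, and preserving only their small-integer ratios, are ideas of Segev [6, 7]. The flatness of $C_i$ near its minimum is classical. It underlies [4, 5], and [7] uses it for evenly spaced policies but not in the approximation scheme. Preserving small integer relations by simultaneous Diophantine approximation is the method of Frank and Tardos [2]. Counting a set of multiples by its first generator is standard; see [3].

## 2. Proof of Theorem 1

### Setup

Choose $\tau>0$ with $\frac14\le\tau^2\sum_iH_i/K_0\le1$. For rational input, take $\tau$ to be a power of two. Substituting $\tau T_i$ for $T_i$ and multiplying $F$ by $\tau/K_0$, we may assume that
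$$K_0=1,\qquad \tfrac14\le\sum_iH_i\le1.$$
A policy with shortest interval $t$ now costs at least $1/t+t/4\ge1$.

For a nonempty finite set or list $S$ of positive reals, put
$$G(S)=d(S)+\sum_i\ \min_{t\in M(S)}C_i(t).$$
The $n$ minimizers form a policy $T$, which we call *the policy of $S$*. Since $M(T)\subseteq M(S)$, we have $1\le F(T)\le G(S)$.

Let $r$ be the least power of two with $r^2\ge8/\varepsilon$, and set
$$\eta=1/r^2,\qquad k=9r\log_2r,\qquad Q=2k^2r^2,\qquad N=r^3(2Q)^k.$$

> **Algorithm.** For all $q,p_1,\dots,p_k\in\{1,\dots,N\}$, evaluate $G(\{p_1/q,\dots,p_k/q\})$. Return the policy of the set with the smallest value.

### Step 1: few intervals suffice

**Lemma 1.** *For every policy $T$ there is a set $S\subset[\frac12,r^3]$ with $|S|\le k$ and $G(S)\le(1+2\eta)F(T)$.*

*Proof.* Suppose that $t=\min_iT_i<\frac12$, and round every $T_i$ up to a multiple of $2t$. The density falls from at least $1/t$ to $1/(2t)$, which saves more than $1$. The sum $\sum_iC_i(T_i)$ grows by at most $2t\sum_iH_i<1$. So the cost decreases and the shortest interval doubles. Repeating this, we may assume that all $T_i\ge\frac12$.

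Cut $[\frac12,r^3]$ at the powers of $2^{1/r}$ into $r(1+3\log_2r)$ pieces. From each piece that contains some $T_i$, keep the smallest and the largest such $T_i$. Let $S$ consist of these numbers together with $g=r^2$. Then $|S|\le k$ and
$$d(S)\le d(T)+1/g=d(T)+\eta.$$

For each $i$ there are $u,v\in M(S)$ with
$$u\le T_i\le v\le(1+1/r)\,u.$$
Indeed, if $T_i\le r^3$, take the numbers kept from its piece and use $2^{1/r}\le1+1/r$. If $T_i>r^3\ge rg$, take consecutive multiples of $g$ on either side of $T_i$.

Let $t^*=\sqrt{K_i/H_i}$. If $t^*\notin[u,v]$, then $C_i$ is monotone on $[u,v]$, so $u$ or $v$ costs at most $C_i(T_i)$. Otherwise $v=\theta t^*$ with $1\le\theta\le1+1/r$. As $t^*$ minimizes $C_i$,
$$C_i(v)=\Bigl(1+\frac{(\theta-1)^2}{2\theta}\Bigr)C_i(t^*)\le(1+\eta)\,C_i(T_i).$$
Summing over $i$ and using $F(T)\ge1$ gives $G(S)\le(1+\eta)F(T)+\eta\le(1+2\eta)F(T)$. ∎

### Step 2: only ratios of small integers matter

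**Lemma 2.** *Let $S=\{s_1>\dots>s_h\}$ with $h\le k$ and $s_h\ge\frac12$. Suppose that $x=(x_1,\dots,x_h)$ satisfies*

- *(a) $|x_j-s_j|\le1/(2Q)$ for all $j$;*
- *(b) $ax_j=bx_\ell$ whenever $as_j=bs_\ell$ with $a,b\in\{1,\dots,Q\}$.*

*Then $G(x)\le(1+\eta)^2G(S)$.*

*Proof.* By (a), $|x_j/s_j-1|\le1/Q$. So $x_j>0$, and both $x_j/s_j$ and $s_j/x_j$ are at most $Q/(Q-1)\le1+\eta$. Hence
$$C_i(mx_j)\le(1+\eta)\,C_i(ms_j)\qquad\text{for all }i,\ j\text{ and }m\in\mathbb N.\tag{2}$$

It remains to compare the densities. Call $m\in\mathbb N$ *new for $s_j$* if $ms_j$ is not a multiple of any of $s_1,\dots,s_{j-1}$. Note that $ms_j$ is a multiple of $s_\ell$ exactly when $s_j/s_\ell$ is rational and its reduced denominator divides $m$. So the integers that are new for $s_j$ form a periodic set, with some density $\rho_j$. Define $\rho'_j$ in the same way for the list $x$, which may have repeated entries. Counting each multiple at the first index that generates it gives
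$$d(S)=\sum_j\frac{\rho_j}{s_j},\qquad d(x)=\sum_j\frac{\rho_j'}{x_j}.$$

Suppose that $m$ is new for $x_j$ but not for $s_j$. Then for some $\ell<j$ we have $s_j/s_\ell=b/a$ in lowest terms, with $a\mid m$ and $b<a$. If $a\le Q$, then (b) gives $mx_j=(m/a)\,b\,x_\ell$, so $m$ is not new for $x_j$. Therefore $a>Q$.

For fixed $j$ there are fewer than $k$ such denominators $a$, and the multiples of each have density less than $1/Q$. Thus $\rho_j'\le\rho_j+k/Q$, and
$$d(x)\le(1+\eta)\sum_j\frac{\rho_j+k/Q}{s_j}\le(1+\eta)\Bigl(d(S)+\frac{2k^2}{Q}\Bigr)=(1+\eta)\bigl(d(S)+\eta\bigr).$$
With (2) and $G(S)\ge1$, this gives $G(x)\le(1+\eta)(G(S)+\eta)\le(1+\eta)^2G(S)$. ∎

### Step 3: pigeonhole

Let $T$ be any policy, and let $S=\{s_1>\dots>s_h\}$ be given by Lemma 1. Split $[0,1)^h$ into $(2Q)^h$ half-open cubes of side $1/(2Q)$. Two of the points
$$(ms_1,\dots,ms_h)\bmod1,\qquad m=0,1,\dots,(2Q)^h,$$
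lie in the same cube. Subtracting them gives integers $1\le q\le(2Q)^k$ and $p_1,\dots,p_h$ with
$$|p_j-qs_j|<\frac1{2Q}\qquad\text{for all }j.$$
Since $\frac12\le s_j\le r^3$, we have $1\le p_j\le qr^3\le N$. So the algorithm tries the set of numbers $x_j=p_j/q$ (repeat an entry if $h<k$).

These numbers satisfy (a). They also satisfy (b): if $as_j=bs_\ell$ with $a,b\in\{1,\dots,Q\}$, then
$$|ap_j-bp_\ell|=\bigl|a(p_j-qs_j)-b(p_\ell-qs_\ell)\bigr|<\frac{a+b}{2Q}\le1,$$
so the integer $ap_j-bp_\ell$ is zero.

By Lemmas 1 and 2, the returned policy costs at most
$$G(x)\le(1+\eta)^2(1+2\eta)F(T)\le e^{\varepsilon/2}F(T)\le(1+\varepsilon)F(T).$$
As $T$ was arbitrary, this proves the approximation guarantee.

### Running time

There are $N^{k+1}=2^{O(k^2\log r)}=2^{O(\varepsilon^{-1}\log^3(1/\varepsilon))}$ trials. In each trial, formula (1) gives the density as a sum of fewer than $2^k$ fractions of $r^{O(1)}$ bits each.

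By convexity, the best multiple of $s$ for commodity $i$ is $ms$ or $(m+1)s$, where
$$m=\max\Bigl\{1,\Bigl\lfloor\sqrt{K_i/(H_is^2)}\Bigr\rfloor\Bigr\}.$$
So the $n$ minima in $G$ take $O(nk)$ operations. For rational input, $m$ comes from an integer square root, and all numbers involved are rationals with $(rL)^{O(1)}$ bits. This proves Theorem 1. ∎

## 3. A faster search and the fixed-base problem

To prove Theorem 2, we enumerate conditions (a) and (b) directly instead of enumerating fractions. This combines our two lemmas with two of Segev's devices: a linear system of box and ratio constraints [6], and guessing only a non-redundant set of ratios [7]. We keep the setup of Section 2 and rescale $\Delta$ along with the unit of time.

**Lemma 1 with a fixed base.** If $\Delta>r^2$, return the policy of $\{\Delta\}$. For every feasible $T$, its cost is at most $\eta+\sum_iC_i(T_i)\le(1+\eta)F(T)$.

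Otherwise, run the proof of Lemma 1 on a feasible $T$ with
$$g=\Delta\lfloor r^2/\Delta\rfloor\in[r^2/2,\,r^2].$$
The doubling step preserves feasibility, and $rg\le r^3$ still holds. The only change is that now $1/g\le2\eta$.

So in both problems, every feasible $T$ yields a set $S=\{s_1>\dots>s_h\}\subset[\frac12,r^3]$ with $h\le k$ and
$$G(S)\le(1+3\eta)F(T).$$
In the fixed-base problem, also $S\subset\Delta\mathbb N$.

**The algorithm.** A *pattern* is a system in $h\le k$ variables that consists of

- a constraint $c_j\le2Qx_j\le c_j+1$ for each $j$, where $c_j\in\{1,\dots,2Qr^3\}$;
- at most $h$ equations $ax_j=bx_\ell$, where $j\ne\ell$ and $a,b\in\{1,\dots,Q\}$.

In the fixed-base problem we also require $x_j\in\Delta\mathbb N$ for all $j$. The algorithm finds one solution $x$ of each solvable pattern and returns the policy of the solution with the least $G(x)$. This policy is feasible. The number of patterns is at most
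$$k\,(2Qr^3)^k(k^2Q^2+1)^k=r^{O(k)}=2^{O(\varepsilon^{-1/2}\log^2(1/\varepsilon))}.$$

**Solving a pattern.** The equations link the variables into connected groups, which can be treated separately. Within a group, any one variable determines the others as positive rational multiples of itself. There are therefore two cases. If the equations force the group to vanish, the pattern is unsolvable. Otherwise their solutions are the vectors $\gamma w$ with $\gamma\in\mathbb R$, where $w$ is a positive integer vector whose entries have greatest common divisor $1$.

In the second case, the inequalities reduce to $\alpha\le\gamma\le\beta$ for explicit rationals $\alpha,\beta>0$. In the variable-base problem, take $\gamma=\alpha$. In the fixed-base problem, Bézout's identity shows that all entries of $\gamma w$ lie in $\Delta\mathbb Z$ exactly when $\gamma\in\Delta\mathbb Z$, so take $\gamma=\Delta\lceil\alpha/\Delta\rceil$. In both problems, the group is solvable exactly when this $\gamma$ is at most $\beta$.

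Solving a pattern thus takes time $(rL)^{O(1)}$. Evaluating $G(x)$ as in Section 2 takes time $2^k(rL)^{O(1)}$. This gives the stated running time.

**Correctness.** Given $S$ as above, put $c_j=\lfloor2Qs_j\rfloor$. Among the allowed equations that $(s_1,\dots,s_h)$ satisfies, choose a maximal linearly independent family. It has at most $h$ members and implies all the others.

The resulting pattern is solvable, because $(s_1,\dots,s_h)$ solves it. Every solution $x$ of it satisfies (a) and (b). By Lemma 2,
$$G(x)\le(1+\eta)^2(1+3\eta)F(T)\le e^{5\varepsilon/8}F(T)\le(1+\varepsilon)F(T).$$
This proves Theorem 2. ∎
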